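# DISCRETE CHAOS IN THRESHOLD NETWORKS: THE EXACT RANGE OF DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which dimensions the attractor of a network of $N$ threshold neurons with summable memory can have in the space of binary histories. They fill the interval $[0,N-1]$ when $N\ge2$, and the interval $[0,1/2]$ when $N=1$. Every positive value, except possibly $1/2$ for one neuron, is realized by a chaotic global attractor, with synapses that decay as fast as one wishes. Almost every orbit of these networks accumulates on the whole attractor and has the prescribed correlation dimension. This establishes the discrete chaos proposed by Waelbroeck and Zertuche and gives its exact limits. Their own 49-neuron model, however, almost surely has dimension zero, even with infinite memory.

Short Title: *Discrete Chaos in Threshold Networks*

## 1. Introduction.

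A finite network of binary neurons with a finite memory must end in a cycle. If the neurons respond to their entire past, as in Caianiello's equations [1], the state of the network is an infinite history and aperiodic motion becomes possible. It is natural to ask how complex this motion can be.

Waelbroeck and Zertuche [2] formulated chaos and correlation dimension in the space $\Omega$ of histories (see also Ref. [3]). They proved that a continuous rule with memory has a finite attractor, and proposed that neural networks with infinite memory, being discontinuous, can be chaotic. Their evidence was a simulation of 49 neurons with an effective dimension close to 2.

The rigorous examples of aperiodic networks that we know of are much less complex. The neuron of Nagumo and Sato has Cantor attractors [4], and so does the continuous-state Hopfield network of Pires [5], but these are coded by irrational rotations and have zero entropy. Piecewise affine regulatory networks have subexponential complexity [6]. Among more general piecewise contractions, periodicity is typical in large classes [7], and conformal piecewise affine contractions have zero entropy [8, 9]. Positive entropy does occur in the examples of Refs. [9, 10], which are not threshold networks. For threshold networks with general memory we know of no earlier proof that the dimension can be positive, and of no upper bound below the dimension $N$ of $\Omega$.

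In this article we settle both questions. We show that the dimension never exceeds
$$D_N=\max\{N-1,\ 1/2\},$$
so that a reduction of the phase space takes place for every choice of synapses and thresholds. We then show that every value in $[0,D_N]$ occurs, and construct chaotic attractors of prescribed dimension. In particular, a single neuron can be chaotic with positive dimension, and dimension 2 requires exactly three neurons.

The reason for the bound is that, on the attractor, a neuron can produce information only when its input equals its threshold. Each such tie is also a linear equation satisfied by the past. Either these equations are independent, and they remove information, or the synapses obey a linear recurrence, and the ties can be broken in only polynomially many ways.

Sec. 2 contains the definitions. The upper bound is proved in Sec. 3. In Sec. 4 we construct the examples and analyze the model of Ref. [2]. We conclude in Sec. 5.

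## 2. Dynamics of Networks with Memory.

A *network* consists of real thresholds $\theta_i$ and real synapses $J_{ij}(n)$, where $1\le i,j\le N$ and $n\ge1$, such that $\sum_n|J_{ij}(n)|<\infty$. Write $J_i(n)\in\mathbb R^N$ for the $i$-th row. A *trajectory* is a sequence $x:\mathbb Z\to\{0,1\}^N$ that is arbitrary for $t<0$ and satisfies, for $t\ge0$,
$$x_i(t)=\Theta\big(h_i(x,t)\big),\qquad h_i(x,t)=\sum_{n\ge1}J_i(n)\cdot x(t-n)-\theta_i. \tag{1}$$
Here $\Theta(u)=1$ for $u\ge0$ and $\Theta(u)=0$ otherwise. Neurons with values $\pm1$, or with the other convention at $u=0$, reduce to (1) by an affine change of variables. Neuron $i$ has a *tie* at time $t$ if $h_i(x,t)=0$.

The state at time $t$ is the history $S_t=(x(t-1),x(t-2),\dots)$. Equation (1) defines a map $\Gamma:S_t\mapsto S_{t+1}$ of the space $\Omega$ of all histories. As in Ref. [2], we use the metric
$$d(S,S')=\sum_{n\ge0}2^{-n}d_H\big(S(n),S'(n)\big),$$
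where $d_H$ is the Hamming distance. If $S$ and $S'$ first differ at place $n$, then
$$2^{-n}\le d(S,S')\le 2N\,2^{-n}. \tag{2}$$
Logarithms are to base 2. "Almost every history" refers to independent fair bits.

*Definition 1*: The *global attractor* is $\mathcal A=\bigcap_{n\ge0}\overline{\Gamma^n(\Omega)}$.

It is compact and contains all limit points of all orbits. The next definition follows Ref. [2].

*Definition 2*: $\mathcal A$ is *chaotic* if $\Gamma(\mathcal A)\subset\mathcal A$ and the following two conditions hold.

- *Transitivity*: for nonempty relatively open $U,V\subset\mathcal A$ there is $n\ge1$ with $\Gamma^n(U)\cap V\ne\emptyset$.
- *Sensitivity*: every neighborhood of every $S\in\mathcal A$ contains an $S'\in\mathcal A$ such that $\Gamma^n(S)$ and $\Gamma^n(S')$ have different newest symbols for some $n$.

In Ref. [2] attractors are defined without taking closures, and chaotic ones are required to be compact. A classical argument of symbolic dynamics shows that closures are needed for networks.

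*Property 1*: If $\Gamma(\mathcal M)\subset\mathcal M$ and $\Lambda=\bigcap_n\Gamma^n(\mathcal M)$ is compact, then $\Lambda$ is finite.

*Proof*: Since $\Gamma$ is injective, $\Gamma(\Lambda)=\Lambda$. The inverse of $\Gamma|_\Lambda$ is the shift, which is continuous, so $\Gamma|_\Lambda$ is continuous by compactness. Hence there is an $m$ such that, in $\Lambda$, each symbol is determined by the $m$ symbols that precede it in time. So $\Lambda$ has at most $2^{Nm}$ words of any given length. ∎

Let $\mathcal L$ be the set of words, written in chronological order, that occur in trajectories at arbitrarily late times. The trajectory may depend on the time. A history lies in $\mathcal A$ exactly when its $n$ newest symbols form a word of $\mathcal L$ for every $n$. The set $\mathcal L$ contains the subwords of its words, and its words extend on both sides. It is therefore the language of a two-sided subshift $X$. Let $\mathcal L_n$ be the set of its words of length $n$.

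*Definition 3*: The *attractor dimension* is $D_a=\lim_n\frac1n\log|\mathcal L_n|$.

This is the topological entropy of $X$. By (2) it is the box dimension of $\mathcal A$, which for subshifts equals the Hausdorff dimension [11].

*Definition 4* [2, 12]: For an orbit $(S_t)$, let $C_T(\rho)$ be the fraction of pairs $(s,t)\in[0,T)^2$ with $d(S_s,S_t)<\rho$. The orbit has *correlation dimension* $D$ if $\log C(\rho)/\log\rho\to D$ as $\rho\to0$, both for $C=\liminf_TC_T$ and for $C=\limsup_TC_T$.

*Property 2*: The correlation dimension of an orbit is at most $D_a$. If every word $w$ has a limiting frequency $f(w)$ along the trajectory, and $\sum_{|w|=n}f(w)^2=2^{-Dn+o(n)}$, then the correlation dimension is $D$.

*Proof*: By (2), it suffices to count the pairs of histories that share their $n$ newest symbols. Their fraction is the sum of the squared empirical frequencies of the words of length $n$, which gives the second claim. After a finite time only words of $\mathcal L_n$ occur. By the Cauchy–Schwarz inequality, the lower limit of the fraction is thus at least $1/|\mathcal L_n|$. ∎

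## 3. Attractor Dimension.

Fix a shift-invariant probability $P$ on $X$ with entropy $D_a$. Such a measure exists for every subshift [13]. We write $E$ for expectation, $H$ for entropy and $I$ for mutual information.

Let $\mathcal F_t$ be the $\sigma$-algebra generated by $x(s)$, $s<t$, and let $\pi_t$ be the conditional law of $x(t)$ given $\mathcal F_t$. The linear functions of $x(t)$ that the past determines form the random subspace
$$K_t=\{v\in\mathbb R^N:\ y\mapsto v\cdot y\text{ is constant on the support of }\pi_t\}.$$
Its law does not depend on $t$. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb R^N$. Let $\tau_i(t)$ be the indicator of a tie of neuron $i$ at time $t$; it is $\mathcal F_t$-measurable.

*Property 3*: We have
$$D_a\le N-E\dim K_0\le\sum_iP(e_i\notin K_0), \tag{3}$$
$$P(e_i\notin K_0)\le P(\tau_i(0)=1). \tag{4}$$

*Proof*: The support of $\pi_0$ lies in an affine space of dimension $m=N-\dim K_0$. Such a space projects injectively onto some $m$ coordinates, so it contains at most $2^m$ points of $\{0,1\}^N$. Since $D_a=H(x(0)\mid\mathcal F_0)$, the first inequality follows. The second holds because $K_0$ contains at most $\dim K_0$ of the $e_i$.

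Every finite piece of $x\in X$ occurs in a trajectory at positive times. As the synapses are summable, $x_i(t)=\Theta(h_i(x,t))$ whenever $h_i(x,t)\ne0$. This gives (4). ∎

At a tie, a point of $X$ need not obey (1), because it can be approximated by trajectories with either sign of the field.

*Definition 5*: Neuron $i$ is *rational* if the $N$ series $\sum_nJ_{ij}(n)\zeta^n$, $1\le j\le N$, are rational functions of $\zeta$.

*Lemma 1*: If neuron $i$ is rational, then $e_i\in K_0$ almost surely.

*Proof*: For some $r$, the vectors $J_i(n)$ satisfy a recurrence $J_i(n+r)=\sum_{j<r}\alpha_jJ_i(n+j)$ for all $n\ge1$. The real sequences $(u(t))_{t\ge0}$ that satisfy this recurrence form a space $\mathcal U$ of dimension $r$. The sets $\{t:u(t)\ge0\}$, $u\in\mathcal U$, form a class of Vapnik–Chervonenkis dimension at most $r$. By Sauer's lemma there are at most $(n+1)^r$ patterns $(\Theta(u(t)))_{0\le t<n}$ [14].

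Given $x\in X$, choose a trajectory $x'$ that equals $x$ on $[0,n)$. For $0\le t<n$,
$$h_i(x',t)-h_i(x,t)=\sum_{l\ge1}J_i(t+l)\cdot\big(x'(-l)-x(-l)\big),$$
and the right side is an element $u$ of $\mathcal U$. At the ties of $x$ in $[0,n)$ we therefore have $x_i(t)=\Theta(u(t))$.

Order the patterns, and let $Y$ be the first one that agrees with $x_i$ at these ties. Then $Y$ and $\mathcal F_t$ determine $x_i(t)$ for $0\le t<n$. By the chain rule,
$$nH(x_i(0)\mid\mathcal F_0)\le\sum_{t=0}^{n-1}I(x(t);Y\mid\mathcal F_t)\le H(Y)\le r\log(n+1).$$
Letting $n\to\infty$ gives $H(x_i(0)\mid\mathcal F_0)=0$. ∎

For the other neurons we use Kronecker's theorem [15]: a series $\sum_{m\ge0}b_m\zeta^m$ is rational if and only if $\det(b_{s+t})_{0\le s,t<n}=0$ for all large $n$. Put
$$\kappa=\sup_V\frac{E\dim(V\cap K_0)}{\dim V},$$
where $V$ runs over the nonrandom nonzero subspaces of $\mathbb R^N$.

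*Lemma 2*: If neuron $i$ is not rational, then $P(\tau_i(0)=1)\le\kappa$.

*Proof*: Let $Z=(x(t),\tau_i(t))_{0\le t<n}$. For $1\le l\le n$, let $\pi'_l$ be the law of $x(-l)$ given both $\mathcal F_{-l}$ and $Z$. Its support is almost surely contained in that of $\pi_{-l}$. Let $\mathcal E_l$ be the event that the two supports differ.

We first show that these events are rare. The past of the stationary process $(x(t),\tau_i(t))$ generates $\mathcal F_0$, and $\tau_i(0)$ is $\mathcal F_0$-measurable. So this process has entropy $D_a$, and $H(Z)=nD_a+o(n)$. Also $H(Z\mid\mathcal F_0)=nD_a$. Hence
$$\sum_{l=1}^nI(x(-l);Z\mid\mathcal F_{-l})=H(Z\mid\mathcal F_{-n})-H(Z\mid\mathcal F_0)=o(n).$$
The $l$-th term is the expected relative entropy of $\pi'_l$ with respect to $\pi_{-l}$. Let $\eta_t$ be the least positive mass of $\pi_t$. On $\mathcal E_l$ this relative entropy is at least $-\log(1-\eta_{-l})\ge\eta_{-l}$. For every $\eta>0$ we get $\sum_lP(\mathcal E_l)\le nP(\eta_0<\eta)+o(n)/\eta$, and so
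$$\sum_{l=1}^nP(\mathcal E_l)=o(n). \tag{5}$$

Next we count the equations that the ties impose on the past. For a summable sequence $w=(w(l))_{l\ge1}$ in $\mathbb R^N$, write $\langle w,x\rangle=\sum_lw(l)\cdot x(-l)$. Let $a_t=(J_i(t+l))_{l\ge1}$. Kronecker's theorem, applied to a nonrational component, gives arbitrarily large $n$ for which $a_0,\dots,a_{n-1}$ are linearly independent even after truncation to $l\le n$. We use only these $n$.

Let $W$ be the span of $a_0,\dots,a_{n-1}$. Let $W'\subset W$ be the span of those $a_t$ with $\tau_i(t)=1$; it is determined by $Z$. At a tie,
$$\langle a_t,x\rangle=\theta_i-\sum_{s=0}^{t-1}J_i(t-s)\cdot x(s).$$
Thus $Z$ determines $\langle w,x\rangle$ for every $w\in W'$.

For $U=W$ or $W'$, define
$$V_l(U)=\{w(l):\ w\in U,\ w(1)=\dots=w(l-1)=0\}\subset\mathbb R^N.$$
Truncation to $l\le n$ is injective on $W$, so $\sum_{l=1}^n\dim V_l(U)=\dim U$.

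Let $v\in V_l(W')$, and let $w\in W'$ be a corresponding sequence. Then
$$v\cdot x(-l)=\langle w,x\rangle-\sum_{m>l}w(m)\cdot x(-m),$$
which is determined by $Z$ and $\mathcal F_{-l}$. So $y\mapsto v\cdot y$ is constant on the support of $\pi'_l$. Outside $\mathcal E_l$ it follows that $V_l(W')\subset V_l(W)\cap K_{-l}$. The spaces $V_l(W)$ are not random, so (5) gives
$$nP(\tau_i(0)=1)=E\dim W'\le\sum_{l=1}^n\Big(\kappa\dim V_l(W)+NP(\mathcal E_l)\Big)=\kappa n+o(n).$$
Divide by $n$ and pass to the limit. ∎

**Theorem 1**: *Every network (1) satisfies $D_a\le\max\{N-1,1/2\}$. Moreover, $D_a$ is at most the number of neurons that are not rational.*

*Proof*: The second statement follows from (3) and Lemma 1. For the first, put $k=E\dim K_0$. By (4) and the two lemmas,
$$P(e_i\in K_0)\ge1-\kappa\qquad\text{for every }i. \tag{6}$$

If $N=1$, then $\kappa=k=P(e_1\in K_0)$. So $k\ge1/2$, and (3) gives $D_a\le1/2$.

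Let $N\ge2$. We claim that for every $V\ne0$ there is an $i$ with
$$P(e_i\in K_0)+\frac{E\dim(V\cap K_0)}{\dim V}\le k.$$
If $V$ is a line, take $e_i\notin V$. The indicators of $e_i\in K_0$ and $V\subset K_0$ then add up to at most $\dim K_0$. If $\dim V\ge2$, the second term is at most $k/2$, and some $i$ has $P(e_i\in K_0)\le k/N\le k/2$. This proves the claim.

Inserting (6) and taking the supremum over $V$ gives $k\ge1$. By (3), $D_a\le N-1$. ∎

## 4. Examples.

### *i*) Chaotic attractors of prescribed dimension.

Fix arbitrary positive numbers $\lambda_1,\lambda_2,\dots$, and let
$$0<D\le N-1\quad\text{if }N\ge2,\qquad 0<D<1/2\quad\text{if }N=1. \tag{7}$$
The network will store an infinite word $z$ of entropy $D$ in the signs of its synapses. It recites $z$, and at certain checkpoints it reads one bit of its past to decide whether to start again. These decisions form a counter, which makes the motion recurrent.

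The construction uses two familiar devices. Rapidly decreasing weights make the most recent event decisive, as in threshold logic, and the counter is a hierarchy of Toeplitz type [16].

*The digits.* Put $\beta=2^D$ if $N\ge2$, and $\beta=4^D<2$ if $N=1$. A finite word $y_1\dots y_n$ of nonnegative integers is *admissible* if $\sum_{i=1}^{n-j}y_{j+i}\beta^{-i}<1$ for all $0\le j<n$. By Rényi's results [17], there is a constant $C$ such that:

- the number of admissible words of length $n$ lies between $\beta^n$ and $C\beta^n$;
- there is an ergodic shift-invariant measure $\nu$, charging only admissible words, with $\nu[w]\le C\beta^{-|w|}$.

Consequently $\sum_{|w|=n}\nu[w]^2\asymp\beta^{-n}$. Fix a sequence $y^\circ$ in the support of $\nu$ whose word frequencies are given by $\nu$.

Call a word $v$ *free* if $vv'$ is admissible for every admissible $v'$. The word $0$ is free, and so are concatenations of free words. Directly from the definition, an admissible word becomes free if we append enough zeros, or if we lower its last nonzero digit by one (compare Ref. [18]).

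For $N=1$, let $R$ be the largest integer for which $1^R$ is admissible; it is finite because $\beta<2$. For $N\ge2$ put $R=0$. In both cases put $M=2R+2$, and choose an odd $q>R+1$ such that $10^{q-R-1}$ is free.

A digit sequence $y(0)y(1)\dots$ is *coded* by a sequence $z(0)z(1)\dots$ in $\{0,1\}^N$ as follows.

- If $N\ge2$, then $z(p)=(1,\varphi(y(p)))$. Here $\varphi$ is an injection of the $\lceil\beta\rceil$ digits into $\{0,1\}^{N-1}$, chosen so that $\varphi(0)=(1,\dots,1)$ and the last coordinate of $\varphi(1)$ is $0$.
- If $N=1$, then $z(2p)=1-y(p)$ and $z(2p+1)=0$. If the subwords of $y$ are admissible, consecutive ones of $z$ are at most $M$ apart.

*The stored word.* We shall choose odd multiples $G_0<G_1<\cdots$ of $q$. Define
$$c_n=G_n-1,\qquad m_n=2q(n+1),\qquad r_n=G_n+u_{\lfloor n/2\rfloor}+m_n,$$
where $u_0=0$ and $u_{k+1}=3u_k+G_{2k}+G_{2k+1}$. The $u_k$ and $m_n$ are even multiples of $q$, and the $r_n$ are odd multiples of $q$. The even numbers $c_n$ are the *checkpoints*.

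*Lemma 3*: One can choose the $G_n$, and a digit sequence $y$ with code $z$, so that the subwords of $y$ are exactly the admissible words, their frequencies are given by $\nu$, and
$$G_{n+1}/G_n\to\infty,\qquad 0\le c_{n+1}-r_n\to\infty.$$
In addition, for every $n$:

(a) For $0\le j\le n+1$, we have $z_N(c_n-m_j)=1$ if and only if $j\le n$ and $\lfloor j/2\rfloor=\lfloor n/2\rfloor$.

(b) If $N\ge2$, then $z_N(c_n-r_j)=0$ for all $j<n$.

(c) If $N=1$, then $z(0)=z(c_n-M)=1$, $z(p)=0$ for $c_n-M<p<c_n$, and $z(p)=1$ for all even $p\in[c_n,r_n]$.

*Proof*: We build $y=F_0v_0F_1v_1\cdots$ from free words, starting with $F_0=0$. Suppose that $F_0v_0\cdots F_n$ and $G_0,\dots,G_{n-1}$ have been chosen.

The conditions at checkpoint $n$ concern finitely many positions, and their offsets from $c_n$ do not depend on $G_n$. Form a digit word covering these offsets and the offset $0$. Put the digit $1$ where the conditions require it to code a zero of $z_N$, and the digit $0$ elsewhere.

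The offsets in (a) and (b) are distinct multiples of $q$, and $m_0>M$, so the requirements do not conflict. Apart from the final run $1^R$ required by (c), each digit $1$ is followed by at least $q-R-1$ zeros. The word is therefore admissible. Append zeros to make it free. Then append the $n$-th admissible word in some fixed enumeration, also made free by appending zeros. The result is $F_{n+1}$.

Let $v_n$ be a prefix of $y^\circ$ with its last nonzero digit lowered by one. Choose its length to be at least $(n+1)|F_0v_0\cdots F_nF_{n+1}|$, and such that the resulting $G_n$ is an odd multiple of $q$. This is possible also for $N=1$, since $q$ is odd.

Only the frequencies remain to be checked. We use the following observation.

(∗) Suppose that the first $T$ symbols of a sequence consist, up to $o(T)$ symbols, of $o(T)$ prefixes of a sequence with word frequencies $f$. Then the first sequence also has frequencies $f$.

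Indeed, a prefix of length $\ell$ contains a given word $w$ a number of times that differs from $f(w)\ell$ by at most $\epsilon\ell+C_{\epsilon,w}$, and we can sum over the prefixes. Our choice of lengths ensures that (∗) applies to $y$ and $y^\circ$. ∎

The number of subwords of $z$ of length $n$ is $\asymp2^{Dn}$. Their frequencies $f$ exist and satisfy
$$\sum_{|w|=n}f(w)^2\asymp2^{-Dn}. \tag{8}$$
For $N=1$ this holds because $f$ is the average of the frequencies at even and at odd positions, and both of these satisfy (8).

Let the *block* $B_n$ be $z(0)\cdots z(c_n)$, with the first coordinate of its last symbol changed from $1$ to $0$. Its *level* is $\lfloor n/2\rfloor$. We also regard $B_\infty=z$ as a block, of infinite level. Let $U_0$ be the empty word, and put
$$U_{k+1}=U_kB_{2k}U_kB_{2k+1}U_k. \tag{9}$$
Then $U_k$ has length $u_k$ and consists of $3^k-1$ blocks.

*The synapses.* Extend $z$ by zero to $p<0$. Put $s_i(p)=2z_i(p)-1$, except that $s_1(c_n)=-1$ for all $n$. Take numbers $\epsilon_p>0$ with $\epsilon_{p+1}\le\epsilon_p/8$. For $N\ge2$ define
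$$h_i(x,t)=\sum_{p\ge0}s_i(p)\,\epsilon_p\big(1-x_1(t-1-p)\big)+2\delta_{i1}\sum_{n\ge0}\epsilon_{c_n}x_N(t-r_n), \tag{10}$$
and for $N=1$ define
$$h_1(x,t)=\sum_{p\ge-M,\ p\text{ even}}s_1(p)\,\epsilon_p\,x(t-M-1-p)+2\sum_{n\ge0}\epsilon_{c_n}x(t-r_n). \tag{11}$$
These fields have the form (1). Each $\epsilon_p$ appears at no more than two lags, and each synapse receives at most two terms. So the $\epsilon_p$ can be chosen with $|J_{ij}(n)|\le\lambda_n$ for all $i,j,n$.

The *phase* $p(t)$ is the least $p$ that gives a nonzero term in the first sum, or $\infty$ if there is none. We call $x_N(t-r_j)$ the $j$-th *probe*.

*Lemma 4*: Let $p=p(t)$. If $p=\infty$, the output is $(1,\dots,1)$. If $p$ is finite, there are no ties, and the output is $z(p)$ with one exception: when $p=c_n$ and the probes $0,\dots,n$ all vanish, the output is the last symbol of $B_n$.

*Proof*: If $p=\infty$, all fields are nonnegative. Let $p$ be finite. The terms containing some $\epsilon_{p'}$ with $p'>p$ total at most $3\epsilon_p/7$ in absolute value. A nonzero probe with $c_j\le p$ contributes at least $2\epsilon_p$ to $h_1$. So $h_i$ has the sign of $s_i(p)$, unless $i=1$ and there is such a probe, in which case $h_1>0$.

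It remains to check that $z_1(p)=1$ in this last case. For $N\ge2$ this always holds. For $N=1$, the history vanishes at all odd lags below $M+1+p$. A nonzero probe with $c_j\le p$ therefore has $c_j\le p\le r_j$, and Lemma 3(c) applies. ∎

*Lemma 5*: From some time $t_0\in[0,M]$ on, every trajectory has one of two forms.

- It is the code of $000\cdots$. This happens only for a null set of initial histories.
- It has *block form*: it is a concatenation of blocks, of which the first may lack an initial piece and the last, if there is one, is $B_\infty$.

*Proof*: For $N\ge2$ take $t_0=0$. A finite phase increases by one at each step, and returns to $0$ after the last symbol of a block. An infinite phase stays infinite, and requires $x_1(t)=1$ for all $t<0$.

Let $N=1$. While the output is $0$, we have $p(t+2)=p(t)+2$. If $p(0)$ is finite, Lemma 3(c) shows that $[p(0),p(0)+M]$ contains a position, other than a checkpoint, where $z=1$. So in all cases $x(t_0)=1$ for some $t_0\in[0,M]$.

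After a $1$ at time $t$, the phases at times $t+1,t+3,\dots,t+M-1$ are negative, and the outputs at these times are $0$. Hence the phases at times $t+2,\dots,t+M$ are $p(t)+2,\dots,p(t)+M$.

If $p(t_0)=\infty$, this gives $1010\cdots$, and the initial history vanishes at all times of one parity. Otherwise the neuron recites $z$ from position $p(t_0)$, since the ones of $z$ are at most $M$ apart. It continues until it writes the last symbol of a block, at some time $t$. By Lemma 3(c) the preceding $1$ was at time $t-M$. So $p(t+1)=0$, and a new block begins. ∎

When a complete block reaches the checkpoint $c_n$, the probes $j<n$ vanish. For $N\ge2$ this is Lemma 3(b). For $N=1$ it holds because $r_j\le c_n$ is an odd lag. A complete block that starts at time $s$ and reaches $c_n$ therefore ends there if and only if
$$x_N\big(s-1-u_{\lfloor n/2\rfloor}-m_n\big)=0. \tag{12}$$

*Lemma 6*: Put $\ell_k=M+m_{2k+1}$. In a trajectory of block form:

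(a) Every block of level at least $k$ that ends at a time $\ge\ell_k$ is followed by $U_k$, and then by a block of level at least $k$.

(b) For every $k$ and $s$ there is a time $T(k,s)$, independent of the trajectory, such that a block of level at least $k$ meets $[s,T(k,s)]$.

*Proof*: Both statements are clear for $k=0$. Assume them for $k$. Consider an occurrence $B_nU_kB'$ given by (a). At the checkpoints $c_{2k}$ and $c_{2k+1}$ of $B'$, the bits in (12) are $z_N(c_n-m_{2k})$ and $z_N(c_n-m_{2k+1})$. The choice of $\ell_k$ ensures that these bits were written at times $\ge t_0$. By Lemma 3(a), successive blocks of level at least $k$ follow the cycle
$$(\text{level}>k)\ \to\ B_{2k}\ \to\ B_{2k+1}\ \to\ (\text{level}>k). \tag{13}$$
Together with (9), this proves (a) for $k+1$. It also proves (b), with
$$T(k+1,s)=T(k,\max\{s,\ell_k\})+u_{k+1}.$$
∎

**Theorem 2**: *For every $D$ in the range (7) and every positive sequence $(\lambda_n)$, there is a network of $N$ neurons with $|J_{ij}(n)|\le\lambda_n$ whose global attractor $\mathcal A$ is a chaotic Cantor set of dimension $D$. For almost every initial history, the set of limit points of the orbit is $\mathcal A$, and the correlation dimension is $D$.*

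*Proof*: We use the network (10) or (11). Regard each $U_k$ as the middle copy of $U_k$ in $U_{k+1}$. In the limit we obtain a two-sided sequence $x^*$. For each $k$, its blocks of level at least $k$ are separated by copies of $U_k$ and follow (13). By Lemma 3(a), condition (12) holds exactly at the checkpoints where its blocks end. By Lemma 4, $x^*$ satisfies (1) for all $t\in\mathbb Z$. Let $S^*_t$ be its histories.

*The language.* Every subword of $x^*$ recurs at arbitrarily late times, and so belongs to $\mathcal L$. For the converse, note that all subwords of $z$ occur in $x^*$, including those of the code of $000\cdots$. We may thus restrict attention to trajectories of block form.

Given a word $w$, choose $k$ with $c_{2k}\ge|w|$, and suppose that $w$ starts at a time $t\ge T(k,\ell_k)$. Let $B$ be the last block of level at least $k$ that starts no later than $t$. By Lemma 6(b), it exists and does not end before $\ell_k$. If $B=B_\infty$, then $w$ is a subword of $z$. Otherwise, Lemma 6(a) shows that $w$ is a subword of $BU_kz(0)\cdots z(c_{2k}-1)$, which occurs in $x^*$.

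Hence $\mathcal L$ is the set of subwords of $x^*$, and every tail of the orbit $(S^*_t)$ is dense in $\mathcal A$.

*Dimension.* A subword of $x^*$ of length $n$ meets at most $3^k(n/G_{2k}+3)$ blocks, for every $k$. Since $3^k/G_{2k}\to0$, this is at most $\epsilon n$ for a suitable $k$ and all large $n$. Each piece is a subword of $z$, up to one changed bit at its end. Thus, for a constant $C'$,
$$|\mathcal L_n|\le 2^{Dn}\sum_{j\le\epsilon n}\binom nj(C')^j.$$
Letting $n\to\infty$ and then $\epsilon\to0$ gives $D_a\le D$. The subwords of $z$ give $D_a\ge D$.

*Invariance.* Let $S\in\mathcal A$. If its phase is finite, there are no ties and $\Gamma$ is continuous at $S$. Approximating $S$ by the $S_t^*$ shows that $\Gamma(S)\in\mathcal A$.

If its phase is infinite, we claim that arbitrarily long newest segments of $S$ are codes of admissible words. For $N\ge2$ this holds because $S$ contains no last symbol of a block. For $N=1$, the history $S$ vanishes at all odd lags. Each boundary between blocks shows the word $10^M1$, whose ones have opposite parity, so $S$ contains no boundary. Its $2n$ newest symbols thus lie within one block. For large $n$ they contain a $1$, which shows that even lags correspond to even positions in the block. This proves the claim.

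If such a segment codes $v$, then appending the output $(1,\dots,1)$ gives a prefix of the code of $v0$. This word occurs in $z$, because $v0$ is admissible. So again $\Gamma(S)\in\mathcal A$.

*Chaos.* Transitivity follows from the density of the tails of $(S_t^*)$. Any neighborhood of $S\in\mathcal A$ contains histories $S^*_s$ and $S^*_t$ with $s<t$. The sequence $x^*$ is not eventually periodic, since $D>0$. So $x^*(s+j)\ne x^*(t+j)$ for some $j\ge0$, and one of these symbols differs from the output of $S$ at time $j$. This proves sensitivity. In particular $\mathcal A$ has no isolated points, and it is a Cantor set.

*Typical orbits.* Almost every trajectory has block form. By Lemma 6 and the count of blocks above, its first $T$ symbols meet $o(T)$ blocks. By (∗) it has the same word frequencies as $z$. By (8) and Property 2, its correlation dimension is $D$.

Suppose that the trajectory ends with $B_\infty$, and let $s\in\mathbb Z$ be the time corresponding to position $0$ of that block. Since $c_n-r_{n-1}\to\infty$, criterion (12) applies for all large $n$, even if the block lacks an initial piece. All the corresponding bits must then equal $1$. Infinitely many distinct bits of the initial history are among them, so this event has probability zero for each $s$.

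Almost surely, then, all blocks are finite. By Lemma 6 every $U_k$ occurs at arbitrarily late times, so the orbit accumulates on all of $\mathcal A$. ∎

### *ii*) A single neuron of dimension $1/2$.

Let $(\eta_j)_{j\ge0}$ be a normal binary sequence, that is, one in which each word of length $n$ has frequency $2^{-n}$. Put
$$\theta=0,\qquad J(2j+1)=-(1-\eta_j)\min\{\lambda_{2j+1},2^{-j}\},\qquad J(2j+2)=0.$$
The neuron fires exactly when it sees no $1$ at a lag with a nonzero synapse.

Start from the history with $x(t)=1$ at $t=-1$ and at all negative even times, and $x(t)=0$ at the other negative times. At each odd time $t>0$, some nonzero synapse reaches a negative even time, so $x(t)=0$. At time $2j$, only $x(-1)$ can contribute, so $x(2j)=\eta_j$.

By Property 2, this orbit has correlation dimension $1/2$. By Theorem 1, $D_a=1/2$. Networks with finite memory have $D_a=0$, so we have proved the following.

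**Corollary**: *The attractor dimensions of networks of $N$ neurons form exactly the interval $[0,\max\{N-1,1/2\}]$. This remains true under any restriction $|J_{ij}(n)|\le\lambda_n$ with $\lambda_n>0$.*

### *iii*) The network of Waelbroeck and Zertuche.

The model of Ref. [2] has neurons $\sigma_i=\pm1$ and independent fair signs $\xi_i^m$. Its field at time $t+1$ is
$$\frac1N\sum_{n=0}^{T-1}2^{-n}\sum_{\mu=1}^p\xi_i^{\mu+n+1}O_\mu(t-n),\qquad O_\mu(t)=\sum_j\xi_j^\mu\sigma_j(t). \tag{14}$$
The simulation there used $N=49$, $p=19$ and $T=30$. For finite $T$ the attractor is finite, so the question is what happens for $T=\infty$.

**Theorem 3**: *Let $N$ be odd, $p\ge1$ and $T=\infty$. If each sequence $(\xi_i^m)_m$ is normal, which holds almost surely, then the network (14) has $D_a=0$.*

*Proof*: Fix a point of $X$ and a time $t\ge p$. Multiply (14) by $2^tN$ and group the terms according to $m=n+\mu$. The terms with $m<t$ are integers. A tie at time $t+1$ therefore requires
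$$\sum_{l\ge0}2^{-l}b_l\,\xi_i^{t+l+1}\in\mathbb Z,\qquad b_l=\sum_{\mu=1}^p2^\mu O_\mu(\mu-l).$$
The $b_l$ are bounded and do not depend on $t$. Since $N$ is odd, every $O_\mu$ is odd. Hence $b_l\equiv2\pmod4$, and $b_l\ne0$.

By Lévy's theorem [19], an absolutely convergent series with independent fair signs and infinitely many nonzero terms has a law without atoms. So the sign sequences $\eta$ with $\sum_l2^{-l}b_l\eta_l\in\mathbb Z$ form a closed null set. Such a set can be covered by finitely many cylinders of arbitrarily small total measure. The shifts of a normal sequence therefore visit it with frequency zero.

Thus ties have frequency zero along every point of $X$. By stationarity and dominated convergence, $P(\tau_i(0)=1)=0$ for all $i$. Now (3) and (4) give $D_a=0$. ∎

By the estimate in Property 2, every orbit of this network has correlation dimension zero. The effective dimension that Ref. [2] reports over a finite range of distances does not persist as $\rho\to0$.

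## 5. Conclusion.

Threshold networks with fading memory can be chaotic in the space of histories, with positive dimension and with almost every orbit exploring the whole attractor. The rate at which the memory fades places no restriction on the dimension, but the linearity of the input does. It costs at least one dimension when $N\ge2$ and half a dimension when $N=1$, and both bounds are attained. If all memories are rational, for example finite sums of exponentials, the dimension is zero.

Our examples are finely tuned. Inequalities (3) and (4) show that any network of positive dimension must have exact ties with positive frequency on its attractor. One case remains open: a single neuron attains dimension $1/2$, but we do not know whether its global attractor can be chaotic at that value.
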